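\documentclass[11pt, a4paper]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}{Lemma}[section]
\numberwithin{equation}{section}

\def\ep{\varepsilon}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\X{{\mathcal X}}
\def\H{{\mathcal H}}
\def\Q{{\mathcal Q}}
\def\B{{\mathcal B}}
\def\l{\lambda}
\def\En{{\mathcal E}_\lambda}
\def\dist{\operatorname{dist}}

\begin{document}
\title[Nonlocal diffusion outside general holes]{Asymptotic behavior for nonlocal diffusion equations outside any hole with a scaling limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the large time behavior of solutions to $\partial_t u=J*u-u$ with zero Dirichlet data on a Borel set $\H\subset\R^N$, bounded or not. The only assumption on the hole is that the Dirichlet problem has a limit under dilations. The kernel is centered and has enough moments, but need not be symmetric. One formula covers all dimensions and all these holes: the solution behaves as the Gaussian times an element of a finite dimensional space of special solutions, and this element is selected by the conservation laws. The $L^1$ norm is regularly varying, with an index given by the first conservation law that does not vanish on the initial data. For generic data the second factor is a stationary solution, and the approximation holds in all scales, from compact sets to the far field. If the hole is close to a thick cone, the decay rate is an exact power.
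\end{abstract}

\maketitle

\section{Introduction}

Let $\H\subset\R^N$, $N\ge1$, be a Borel set, and let $\Omega=\R^N\setminus\H$. The hole $\H$ may be unbounded, and no regularity or connectedness is required of $\H$ or $\Omega$. We are interested in the behavior as $t\to\infty$ of the solution to
\begin{equation}\label{problem}
\begin{cases}
\partial_t u=Lu&\mbox{in }\Omega\times\R_+,\\
u=0&\mbox{in }\H\times\R_+,\\
u(\cdot,0)=u_0&\mbox{in }\R^N,
\end{cases}
\end{equation}
where $Lg=J*g-g$. We fix a number $s\ge2$. The kernel $J$ is a probability measure such that
\begin{equation}\label{HJ}\tag{$H_J$}
\left\{
\begin{array}{l}
\int z\,dJ=0,\qquad \int z_iz_j\,dJ=2\delta_{ij},\qquad \int|z|^s\,dJ<\infty,\\[4pt]
\text{some convolution power of $J$ is not singular with respect to Lebesgue measure.}
\end{array}\right.
\end{equation}
After a linear change of variables, this includes every centered density with a moment of order $s$. The initial data, which may change sign, satisfy
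\begin{equation}\label{Hu}\tag{$H_{u_0}$}
u_0\in L^\infty(\R^N),\qquad u_0=0\text{ in }\H,\qquad \int|u_0(x)|(1+|x|)^s\,dx<\infty.
\end{equation}
To state the assumption on the hole, let $L_\l g(y)=\l^2\int\big(g(y-z/\l)-g(y)\big)\,dJ(z)$, and let $w_\l\in L^2(\R^N)$ solve
$$
w_\l-L_\l w_\l={\rm e}^{-|y|^2}\quad\text{in }\Omega/\l,\qquad w_\l=0\quad\text{in }\H/\l.
$$
We say that $\H$ \emph{has a scaling limit} if
\begin{equation}\label{HH}\tag{$H_\H$}
w_\l\text{ converges in the sense of distributions as }\l\to\infty.
\end{equation}

\medskip

\noindent\emph{Remark. } The family $\{w_\l\}$ always has convergent subsequences, so \eqref{HH} only prevents different sequences of scales from seeing different holes. It is equivalent to the convergence of the rescaled evolution problems; see Section~\ref{sect:limit}. It holds for every star-shaped $\Omega$, in particular for every measurable cone, and for suitable clouds of small holes with density of order $|x|^{-2}$. It also holds if there are a nonempty closed cone $K$ and a radius $r_1$ such that
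\begin{equation}\label{near.cone}
\dist(x,K)=o(|x|)\ \text{ as }|x|\to\infty,\ x\in\H,\qquad \inf_{x\in K}|\H\cap B_{r_1}(x)|>0.
\end{equation}
This last class contains all bounded sets of positive measure, all convex sets with nonempty interior (slabs, half strips, cylinders, paraboloids), and all finite unions of such sets.

\medskip

Let $\Gamma(x,t)=(4\pi t)^{-N/2}{\rm e}^{-|x|^2/(4t)}$ and $G=\Gamma(\cdot,1)$. When there is no hole, $u$ behaves as $(\int u_0)\Gamma$ \cite{CCR}, and the higher order terms are also known \cite{IR}; see \cite{DZ} for the heat equation. Bounded holes, for smooth, radial, compactly supported kernels, were treated by Cort\'azar, Elgueta, Quir\'os and Wolanski. They found the approximants
\begin{equation}\label{known}
\Big(\int u_0\phi\Big)\phi\,\Gamma,\qquad
\frac{4}{(\log t)^2}\Big(\int u_0\phi\Big)\phi\,\Gamma,\qquad
\frac1t\sum_{\pm}\Big(\int u_0\phi_\pm\Big)\phi_\pm\Gamma,
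\end{equation}
respectively for $N\ge3$ \cite{CEQW3}, $N=2$ \cite{CEQW2} and $N=1$ \cite{CEQW1}; see \cite{CEQWh} for the half line. Here $\phi$ and $\phi_\pm$ are stationary solutions that behave at infinity as $1$, $\log|x|$ and $\max\{\pm x,0\}$. Each case needs its own barriers. In \cite{CEQW1}, which is our starting point, the case in which both integrals vanish is left open. For the local heat equation outside a bounded hole see \cite{DR,CGQ}, and for lattice walks killed on a finite set see \cite{U}.

For unbounded holes, the sharp results closest to ours concern exact cones. Ba\~nuelos and Smits \cite{BS} treated the heat equation. Denisov and Wachtel \cite{DW1,DW2,DW3} obtained the survival asymptotics and limit theorems for random walks in connected cones that are convex, or star-like and sufficiently smooth; see also \cite{PPS}. In inner uniform domains the heat kernel is known up to multiplicative constants \cite{GS}. All these works use precise information on a positive harmonic function. None is available for the holes considered here.

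We need two definitions. We will see that under \eqref{HH} the operators $-L_\l$, with their Dirichlet conditions, converge to a self-adjoint operator $A$. The \emph{exponents} of the hole,
$$
0\le\gamma_1<\gamma_2<\cdots,
$$
are the numbers $\gamma$ for which $\partial_tv+Av=0$ has a nontrivial solution $t^{-(N+\gamma)/2}(eG)(x/\sqrt t)$ with $e\in L^2(G\,dy)$. They form a discrete set, and the functions $e$ corresponding to $\gamma_j$ form a space $E_j$ of finite dimension $k_j$. We set $\gamma_j=\infty$ if there are fewer than $j$ exponents. Under \eqref{near.cone}, $A$ is the Dirichlet Laplacian in $\R^N\setminus K$, and the exponents are found by separation of variables. For a bounded hole in the line they are $1,3,5,\dots$, and $k_j=2$.

Let $L^*$ be the operator with the reflected kernel. We denote by $\Q_n^*$ the space of functions $\psi(x,t)$, $t\ge0$, which are polynomials in $t$ and satisfy
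$$
\partial_t\psi+L^*\psi=0\text{ in }\Omega,\qquad \psi=0\text{ in }\H,\qquad |\psi|\le C_b(1+|x|+\sqrt t)^b\text{ for all }b>\gamma_n.
$$
If $\gamma_n<s$, each of them gives a \emph{conservation law}: $\int u(x,t)\psi(x,t)\,dx$ is constant. The space $\Q_n$ is defined in the same way, with $L$ instead of $L^*$. We write $M(t)=\|u(\cdot,t)\|_{L^1(\R^N)}$.

\begin{teo}\label{thm:main}
Assume \eqref{HJ}, \eqref{Hu} and \eqref{HH}. Then $\dim\Q_n=\dim\Q_n^*=k_1+\dots+k_n$ whenever $\gamma_n<s$, and the following alternative holds.

{\rm(i)} If $\int u_0\psi(\cdot,0)=0$ for all $\psi\in\Q_n^*$ and all $n$ with $\gamma_n<s$, then $M(t)=O(t^{-b/2})$ for every $b<s$.

{\rm(ii)} Otherwise, let $n$ be the first index for which one of these integrals is not zero. Then $M(\kappa t)/M(t)\to\kappa^{-\gamma_n/2}$ for every $\kappa>0$. For large $t$ there is a unique $\Phi_t\in\{\phi(\cdot,t):\phi\in\Q_n\}$ such that
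\begin{equation}\label{selection}
\int\Gamma(x,t)\Phi_t(x)\psi(x,t)\,dx=\int u_0(x)\psi(x,0)\,dx\quad\text{for all }\psi\in\Q_n^*,
\end{equation}
and, as $t\to\infty$,
\begin{equation}\label{main.result}
\|u(\cdot,t)-\Gamma(\cdot,t)\Phi_t\|_{L^1(\R^N)}+t^{N/2}\|u(\cdot,t)-\Gamma(\cdot,t)\Phi_t\|_{L^\infty(\R^N)}=o(M(t)).
\end{equation}
\end{teo}

Thus, if $J$ and $u_0$ have moments of all orders, the theorem gives the leading term of every solution that does not decay faster than all powers. In the case left open in \cite{CEQW1}, such a solution has $M(t)=t^{-\gamma/2+o(1)}$ with $\gamma\in\{3,5,\dots\}$, and its profile is given by \eqref{selection}.

The generic case is $n=1$. On compact sets $u$ may be much smaller than its maximum, and then \eqref{main.result} says nothing about its shape there. The next result covers all the scales below $\sqrt t$. We set
$$
\varpi(r,t)=\max_{\phi\in\Q_1\setminus\{0\}}\frac{\|\phi\|_{L^\infty(B_r)}}{\|\phi\|_{L^\infty(B_{\sqrt t})}}.
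$$

\begin{teo}\label{thm:near}
Assume the hypotheses of Theorem~\ref{thm:main} and $\gamma_1<s$. Then $\Q_1$ and $\Q_1^*$ consist of stationary solutions, and each contains a nontrivial nonnegative function. If $\int u_0\psi\ne0$ for some $\psi\in\Q_1^*$, there is $r_0$ such that
\begin{equation}\label{near.result}
\sup_{r_0\le r\le\sqrt t}\ \frac{\|u(\cdot,t)-\Gamma(\cdot,t)\Phi_t\|_{L^\infty(B_r)}}{t^{-N/2}M(t)\,\varpi(r,t)}\to0\quad\text{as }t\to\infty.
\end{equation}
In particular, if $k_1=1$, and $\phi$, $\phi^*$ span $\Q_1$, $\Q_1^*$, then
\begin{equation}\label{one.end}
u(x,t)\sim\frac{\int u_0\phi^*}{\int\phi\,\phi^*\,\Gamma(\cdot,t)}\,\phi(x)\Gamma(x,t),
\end{equation}
with a relative error in $L^\infty(B_r)$ that tends to $0$ uniformly for $r\ge r_0$.
\end{teo}

The first two formulas in \eqref{known} are instances of \eqref{one.end}. For the local heat equation outside a bounded hole, an approximant with this normalization appears in \cite{CGQ}. The two-dimensional case shows that slowly varying corrections to the power $t^{-\gamma_1/2}$ do occur. They are absent if the hole is close to a cone $K$ which is \emph{thick}. By this we mean that, for some $c>0$ and $d\ge0$ with $d>N-2$, the $d$-dimensional Hausdorff content of $K\cap B_r(x)$ is at least $cr^d$ for all $x\in K$ and $r>0$. Complements of Lipschitz cones are thick, but a thick cone may also have empty interior or a fractal cross section.

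\begin{teo}\label{thm:power}
Assume \eqref{HJ} and \eqref{Hu}, and that $J$ has a moment of order larger than $2$. Let $\H$ satisfy \eqref{near.cone} with a thick cone $K\neq\R^N$, and let $\dist(x,K)\le C(1+|x|)^{1-\vartheta}$ in $\H$ for some $\vartheta\in(0,1]$. Assume that $\gamma:=\gamma_1<s$, and let $\{h_i\}$ be an orthonormal basis of $E_1$ in $L^2(G\,dy)$. Then there are $\delta>0$ and bases $\{\phi_i\}$ of $\Q_1$ and $\{\phi_i^*\}$ of $\Q_1^*$ such that $|\phi_i-h_i|+|\phi_i^*-h_i|\le C(1+|x|)^{\gamma-\delta}$ and
$$
\sup_{x\in\R^N}\frac{t^{\gamma+N/2}}{(1+|x|)^\gamma}\Big|u(x,t)-\frac{\Gamma(x,t)}{t^\gamma}\sum_{i=1}^{k_1}\Big(\int u_0\phi_i^*\Big)\phi_i(x)\Big|\to0\quad\text{as }t\to\infty.
$$
The same difference is $o(t^{-\gamma/2})$ in $L^1(\R^N)$.
\end{teo}

The main theorem of \cite{CEQW1} corresponds to $N=1$, $K=\{0\}$ and $h_\pm=\max\{\pm x,0\}$.

\medskip

\noindent\emph{Remark. } We do not treat lattice kernels or kernels with infinite variance. We also need the strict inequality $s>\gamma_1$, while for their cones Denisov and Wachtel allow $s=\gamma_1$ when $\gamma_1>2$.

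\medskip

The proofs of Theorems~\ref{thm:main} and~\ref{thm:near} use no barriers and no boundary estimates. We compare the evolution from time $t$ to time $\kappa t$ with that of the limit problem, and obtain the conservation laws and the profile from the same spectral gap. Several ingredients are adapted from elsewhere. Scaling limits of holes are a nonlocal version of the relaxed Dirichlet problems of \cite{DM}; see \cite{AGL} for periodic perforations. The idea of identifying the limit through a single solution is in \cite{DG}. Gaussian and polynomial weights for the rescaled heat equation come from \cite{EK,GW}, and the iteration over large time steps from \cite{BKL}. Lemma~\ref{lem:alternative} is an invariant cone argument in the spirit of \cite{S}. For the heat equation, the fact that ancient solutions of polynomial growth are polynomials in time is proved in \cite{LZ}.

\medskip

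\noindent\textsc{Organization of the paper. } Section~\ref{sect:prelim} collects estimates that hold for every hole. In Section~\ref{sect:limit} we construct the limit problem, and in Section~\ref{sect:laws} the conservation laws. Theorems~\ref{thm:main} and~\ref{thm:near} are proved in Sections~\ref{sect:far} and~\ref{sect:near}. In Section~\ref{sect:holes} we check \eqref{HH} for the holes mentioned above, and in Section~\ref{sect:thick} we prove Theorem~\ref{thm:power}.

\section{Preliminary size estimates}\label{sect:prelim}

In this section we only assume \eqref{HJ}. All suprema are essential, $\X_D$ is the characteristic function of $D$, and $\langle\cdot,\cdot\rangle$ is the $L^2$ pairing. Let $L_\Omega g=\X_\Omega L(\X_\Omega g)$ and $P_tg={\rm e}^{tL_\Omega}(\X_\Omega g)$, so that $u(\cdot,t)=P_tu_0$. If $Qg=\X_\Omega\, J*g$, then
\begin{equation}\label{series}
P_tg={\rm e}^{-t}\sum_{j\ge0}\frac{t^j}{j!}Q^j(\X_\Omega g).
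\end{equation}
Hence $P_t$ has a nonnegative kernel, dominated by that of the convolution with the fundamental solution $F_t={\rm e}^{-t}\sum_j t^jJ^{*j}/j!$.

Let $X$ be the Banach space with norm
$$
\|f\|=\int|f(y)|(1+|y|)^s\,dy+\|f\|_{L^2}.
$$
Its dual is $X'=L^2+(1+|y|)^sL^\infty$, with norm $\|\cdot\|_*$. We also use $[g]=\sup|g(y)|(1+|y|)^{-s}$, which satisfies $\|g\|_*\le[g]$, and the scaled norms
$$
\|g\|_{*,t}=\|g(\sqrt t\,\cdot)\|_*,\qquad [g]_t=[g(\sqrt t\,\cdot)].
$$

\begin{lema}\label{lem:F}
Let $t\ge1$.

{\rm(i)} The images of $F_t$ under $z\mapsto z/\sqrt t$ converge weakly to $G$ as $t\to\infty$, and $|z|^s$ is uniformly integrable with respect to them.

{\rm(ii)} $F_t=W_t+Z_t$, where $W_t$ is a function with $0\le W_t\le Ct^{-N/2}$, and $Z_t\ge0$ is a measure of mass at most $C{\rm e}^{-ct}$.

{\rm(iii)} $[W_t*g]_t\le C\|g\|_{*,t}$. With respect to either $\|\cdot\|_{*,t}$ or $[\cdot]_t$, the operators $P_\tau$, $0\le\tau\le t$, have norm at most $C$, the operator $L_\Omega P_t$ has norm at most $Ct^{-1/2}$, and the convolution with $Z_t$ has norm at most $1/2$ for large $t$.
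\end{lema}

\begin{proof}
(i) The convergence is the central limit theorem. By Rosenthal's inequality, a centered compound Poisson variable with L\'evy measure $t\nu$ has $p$-th moment at most $C_p\big((t\int|z|^2d\nu)^{p/2}+t\int|z|^pd\nu\big)$ for $p\ge2$. Split $J$ at $|z|=r$. After centering and dividing by $\sqrt t$, the sum of the small jumps is bounded in $L^{2s}$. The sum of the large jumps tends to $0$ in $L^s$ as $r\to\infty$, uniformly in $t$.

(ii) The convolution square of a non-singular measure dominates a positive constant on some cube. Thus $J^{*m}=\eta\rho+(1-\eta)\nu$ for some $m$ and $\eta\in(0,1)$, where $\rho$ is the uniform density on a cube and $\nu$ is a probability measure. Expand each $J^{*j}$ accordingly, and let $W_t$ collect the terms of $F_t$ with at least $\eta t/(2m)$ factors $\rho$. The claim follows from $\|\rho^{*i}\|_{L^\infty}\le Ci^{-N/2}$ and Chernoff's bound.

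(iii) The first estimate holds because $t^{N/2}W_t(\sqrt t(y-\cdot))$ has norm at most $C(1+|y|)^s$ in $X$. The convolution with a measure $\mu\ge0$ has norm at most $\int(1+|z|/\sqrt t)^sd\mu$. Together with (i) and (ii), this gives the claims on $P_\tau$ and $Z_t$, and shows that $Q^j$ has norm at most $C(1+j/t)^{s/2}$. Differentiating \eqref{series} multiplies its $j$-th term by $j/t-1$. Since a Poisson variable of mean $t$ has variance $t$, the Cauchy--Schwarz inequality gives the bound for $L_\Omega P_t$.
\end{proof}

The decomposition of $J^{*m}$ and the moment conditions show that $\operatorname{Re}(1-\hat J(\xi))$ and $|1-\hat J(\xi)|$ are both comparable to $\min\{|\xi|^2,1\}$. Hence the energy $\En(v)=\int\min\{|\xi|^2,\l^2\}|\hat v|^2d\xi$ satisfies
\begin{equation}\label{sector}
c\,\En(v)\le-\operatorname{Re}\langle L_\l v,v\rangle,\qquad |\langle L_\l v,w\rangle|\le C\En(v)^{1/2}\En(w)^{1/2}.
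\end{equation}
Let $P_t^\l f=(P_{\l^2t}[f(\cdot/\l)])(\l\,\cdot)$ be the rescaled semigroup. Then $R_\l f=\int_0^\infty{\rm e}^{-t}P_t^\l f\,dt$ solves $v-L_\l v=f$ in $\Omega/\l$, $v=0$ in $\H/\l$. By \eqref{sector} the generators are sectorial, uniformly in $\l$ and in the hole. Therefore \cite[Chapter~IX]{K},
\begin{equation}\label{energy}
\En(R_\l f)\le C\langle f-R_\l f,R_\l f\rangle,\qquad \En(P_t^\l f)\le Ct^{-1}\|f\|_{L^2}^2.
\end{equation}

\begin{lema}\label{lem:compact}
Let $\|v_\l\|_{L^2}^2+\En(v_\l)$ be bounded along a sequence $\l\to\infty$. Then a subsequence converges in $L^2_{\rm loc}$ to some $v\in H^1(\R^N)$, with $\|\nabla v\|_{L^2}^2\le C\liminf\En(v_\l)$. Along it, for every $\zeta\in C_{\rm c}^\infty$,
$$
L_\l(\zeta v_\l)-\zeta L_\l v_\l\rightharpoonup2\nabla\zeta\cdot\nabla v+v\Delta\zeta\quad\text{weakly in }L^2.
$$
\end{lema}

\begin{proof}
Compactness follows from $\int_{|\xi|>r}|\hat v_\l|^2\le Cr^{-2}$, $r\le\l$, and the gradient bound from weak lower semicontinuity. The commutator equals
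$$
v_\l L_\l\zeta+\l^2\int\big(\zeta(\cdot-z/\l)-\zeta\big)\big(v_\l(\cdot-z/\l)-v_\l\big)\,dJ(z).
$$
It is bounded in $L^2$, since $\l^2\int\|v_\l(\cdot-z/\l)-v_\l\|_{L^2}^2\,dJ=-2\langle L_\l v_\l,v_\l\rangle$. Its limit in distributions is $\Delta(\zeta v)-\zeta\Delta v$, because $L_\l^*\varphi\to\Delta\varphi$ in $L^2$ for every test function $\varphi$.
\end{proof}

\section{The limit problem}\label{sect:limit}

From now until the end of Section~\ref{sect:near} we assume the hypotheses of Theorem~\ref{thm:main}. Here we construct the limit operator, describe its self-similar solutions, and compare the two evolutions.

\subsection{Existence and symmetry}

\begin{prop}\label{prop:R}
As $\l\to\infty$, the operators $R_\l$ and $R_\l^*$ converge strongly in $L^2$ to the same operator $R$. Its range is contained in $H^1$ and is invariant under multiplication by $\zeta\in C_{\rm c}^\infty$. If $v=Rf$ and $v'=Rg$, then
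\begin{equation}\label{green}
\int\zeta\,(vg-fv')=\int\nabla\zeta\cdot(v\nabla v'-v'\nabla v).
\end{equation}
\end{prop}

\begin{proof}
The $R_\l$ are positivity preserving contractions of $L^2$ and $L^\infty$. They are dominated by convolutions with probability measures whose second moments are bounded. By this tightness, \eqref{energy} and Lemma~\ref{lem:compact}, every sequence $\l\to\infty$ has a subsequence along which $R_\l\to R$ and $R_\l^*\to R^*$ strongly, for some $R$ with range in $H^1$. If $v_\l=R_\l f$, then $\zeta v_\l=R_\l(\zeta f-L_\l(\zeta v_\l)+\zeta L_\l v_\l)$. In the limit,
$$
\zeta v=R(\zeta f-2\nabla\zeta\cdot\nabla v-v\Delta\zeta).
$$
Pairing with $g$ we obtain \eqref{green}, for the moment with $v'=R^*g$.

We now prove a uniqueness property. Let $w,z\in H^1\cap L^\infty$ with $|z|\le2w$, let $g\in L^2$ be positive, and suppose that
\begin{equation}\label{uniq}
\int\zeta zg=-\int\nabla\zeta\cdot\mathcal F\quad\text{for all }\zeta\in C_{\rm c}^\infty,\qquad \mathcal F=w\nabla z-z\nabla w.
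\end{equation}
Then $z=0$. Indeed, by density we may take $\zeta=z/(w+\delta)$, whose gradient is $(\mathcal F+\delta\nabla z)/(w+\delta)^2$. This gives
$$
\int\frac{gz^2}{w+\delta}\le\int\frac{\delta w}{(w+\delta)^2}\big(|\nabla z|+2|\nabla w|\big)|\nabla z|,
$$
and the right hand side tends to $0$ with $\delta$, by dominated convergence.

If $f=g\in L^2\cap L^\infty$ is positive, \eqref{green} is \eqref{uniq} for $z=Rg-R^*g$ and $w=Rg+R^*g$, with $2g$ in place of $g$. Such functions $g$ span a dense subspace, so $R=R^*$. Next, let $\bar R$ be another subsequential limit and $g={\rm e}^{-|y|^2}$. By \eqref{HH}, $Rg=\bar Rg=:w$. For $|f|\le g$, subtracting the two identities \eqref{green} gives \eqref{uniq} with $z=Rf-\bar Rf$. Hence $R=\bar R$.
\end{proof}

\noindent\emph{Remark. } In the last step the Gaussian may be replaced by any positive $g\in L^2\cap L^\infty$. Suppose that, for some hole, one solution has $M$ regularly varying, and that $t^{N/2}u(\sqrt t\,\cdot,t)/M(t)$ converges in $L^1$ to a bounded, a.e.\ positive function $g$. Then $P_t^\l g$ converges in $L^1$ for every $t>0$, and so does $R_\l g$. Thus \eqref{HH} is necessary for such a behavior.

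\medskip

We have $0\le R\le I$ as a self-adjoint operator. Let $S_0$ be the orthogonal projection onto the closure of its range. On this subspace $R=(I+A)^{-1}$ with $A\ge0$ self-adjoint, and $\|\nabla v\|_{L^2}^2\le C\langle Av,v\rangle$ by \eqref{energy}. We set $S_t={\rm e}^{-tA}S_0$.

The resolvents of the rescaled problems converge strongly near the point $1$, by the Neumann series. By Vitali's theorem they converge in the whole sector provided by \eqref{sector}. The contour integral for the semigroups then gives, as in \cite{A},
\begin{equation}\label{semigroups}
P_t^\l\to S_t,\qquad (P_t^\l)^*\to S_t\qquad\text{strongly in }L^2,\quad t>0.
\end{equation}
In particular, the reflected kernel satisfies \eqref{HH} with the same limit, so all that follows applies to it too. Moreover, $S_t$ has a kernel between $0$ and $\Gamma(x-y,t)$. Since the whole family converges, $S_t$ is scale invariant: $S_t[f(\mu\,\cdot)]=(S_{\mu^2t}f)(\mu\,\cdot)$ for $\mu>0$.

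\subsection{Self-similar solutions}
For $\kappa>1$ we define
$$
T_\kappa f=\kappa^{N/2}(S_{\kappa-1}f)(\sqrt\kappa\,\cdot),\qquad T_\kappa^\l f=\kappa^{N/2}(P_{\kappa-1}^\l f)(\sqrt\kappa\,\cdot).
$$
Scale invariance gives $T_\kappa T_{\kappa'}=T_{\kappa\kappa'}$.

\begin{prop}\label{prop:spectrum}
The operators $T_\kappa$ are compact, self-adjoint contractions of $L^2(G^{-1}dy)$. Consequently,
\begin{equation}\label{spectral}
T_\kappa=\sum_j\kappa^{-\gamma_j/2}\Pi_j,
\end{equation}
where the numbers $0\le\gamma_1<\gamma_2<\cdots$ have no finite accumulation point, and $\Pi_j$ is the orthogonal projection onto a finite dimensional space $GE_j$. If $\gamma_1<\infty$, then $E_1$ contains a nontrivial nonnegative function.
\end{prop}

\begin{proof}
The kernel of $T_\kappa$ is nonnegative and dominated by Mehler's kernel, which corresponds to $\H=\emptyset$. Hence $T_\kappa$ is a Hilbert--Schmidt contraction.

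To prove symmetry, take bounded functions $f_1,f_2$ with compact support, and let $V_i(\tau)=T_{{\rm e}^\tau}f_i$. For $\tau>0$ these functions belong to the range of $R$, and
$$
\partial_\tau V_i=-AV_i+\tfrac12y\cdot\nabla V_i+\tfrac N2V_i\quad\text{in }L^2_{\rm loc}.
$$
Fix $\tau_0>0$ and $\chi\in C_{\rm c}^\infty$. Let $\zeta=\chi/G$ and $I(\tau)=\int\zeta V_1(\tau)V_2(\tau_0-\tau)$. By \eqref{green},
$$
I'(\tau)=\int\Big(\frac{\zeta y}2-\nabla\zeta\Big)\cdot(V_2\nabla V_1-V_1\nabla V_2)=-\int\frac{\nabla\chi}G\cdot(V_2\nabla V_1-V_1\nabla V_2).
$$
Since $|f_i|\le C\Gamma(\cdot,1/2)$, we have $|V_i(\tau)|\le C\Gamma(\cdot,1-{\rm e}^{-\tau}/2)$. So $V_i/G$ is bounded in $L^2$ for $\tau\le\tau_0$. Also, $\|\nabla V_i(\tau)\|_{L^2}\le C\tau^{-1/2}$. Therefore $|I(\tau_0^-)-I(0^+)|\le C\|\nabla\chi\|_{L^\infty}$.

Now $V_i(0^+)=S_0f_i$, and $\zeta V_i(\tau_0)$ is in the range of $R$. Hence $I(0^+)=\int\zeta f_1V_2(\tau_0)$ and $I(\tau_0^-)=\int\zeta V_1(\tau_0)f_2$. Symmetry follows by letting $\chi\to1$ with $\|\nabla\chi\|_{L^\infty}\to0$.

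The operators $T_\kappa=T_{\sqrt\kappa}^2$ are thus nonnegative and can be diagonalized simultaneously. Each eigenvalue is a multiplicative function of $\kappa$ with values in $[0,1]$, so it is zero or a power. This gives \eqref{spectral}. Finally, if $f$ maximizes the Rayleigh quotient of $T_\kappa$, so does $|f|$.
\end{proof}

\subsection{Comparison with the nonlocal evolution}
Fix $n\ge1$ with $\gamma_n<s$, or else $n=0$. We write
$$
a=\min\{\gamma_{n+1},s\},\qquad E=E_1\oplus\dots\oplus E_n,\qquad \Pi=\Pi_1+\dots+\Pi_n.
$$
If $\{e_i\}$ is an orthonormal basis of $E$ in $L^2(G\,dy)$, then $\Pi f=\sum_i\langle f,e_i\rangle e_iG$. Its adjoint $\Pi^*$ for the pairing $\langle\cdot,\cdot\rangle$ is the orthogonal projection of $L^2(G\,dy)\supset X'$ onto $E$.

\begin{prop}\label{prop:step}
The projection $\Pi$ is bounded on $X$, and $T_\kappa^\l\to T_\kappa$ strongly on $X$ for each $\kappa>1$. There is a constant $C$, independent of $\kappa\ge2$, such that
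\begin{equation}\label{step}
\|T_\kappa^\l-T_\kappa\Pi\|_{X\to X}\le C\kappa^{-a/2}\quad\text{for all }\l\ge\l(\kappa).
\end{equation}
\end{prop}

\begin{proof}
\emph{The spectral gap. } Let $f\in X$ be supported in $B_r$, $r\ge2$. The Gaussian bound gives $\|T_{r^2}f\|_{L^2(G^{-1})}\le C\|f\|_{L^1}$. For $e\in E_j$ we deduce that $|\langle f,e\rangle|=r^{\gamma_j}|\langle T_{r^2}f,e\rangle|\le Cr^{\gamma_j}\|f\|_{L^1}$. Hence
\begin{equation}\label{growth.e}
|e(y)|\le C(1+|y|)^{\gamma_j},
\end{equation}
and $\Pi$ is bounded on $X$. If $\kappa\ge r^2$, formula \eqref{spectral} and the embedding $L^2(G^{-1})\subset X$ give
$$
\|T_\kappa(I-\Pi)f\|\le C(\kappa/r^2)^{-a/2}\|f\|_{L^1}.
$$
If $2\le\kappa<r^2$, both $\|T_\kappa f\|$ and $\|T_\kappa\Pi f\|$ are at most $C(r^2/\kappa)^{s/2}\|f\|_{L^1}$. In either case we get the bound $C\kappa^{-a/2}r^s\|f\|_{L^1}$. Decomposing a general $f$ over dyadic annuli, we conclude that $\|T_\kappa(I-\Pi)\|_{X\to X}\le C\kappa^{-a/2}$.

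\emph{The perturbation. } Fix $\kappa>1$, let $\|f_\l\|\le1$, and put $D_\l=(P_{\kappa-1}^\l-S_{\kappa-1})f_\l$. The convergence of the adjoints in \eqref{semigroups} gives $D_\l\rightharpoonup0$ in $L^2$. By \eqref{energy} and Lemma~\ref{lem:compact}, $D_\l\to0$ in $L^2_{\rm loc}$.

Moreover, $|D_\l|\le\mu_\l*|f_\l|$, where $\mu_\l$ is the sum of $\Gamma(\cdot,\kappa-1)$ and the image of $F_{\l^2(\kappa-1)}$ under $z\mapsto z/\l$. By Lemma~\ref{lem:F}, this majorant has a bounded moment of order $s$, and it is the sum of a uniformly bounded function and a function that tends to $0$ in $L^2$, both nonnegative. Hence $D_\l\to0$ in $L^1\cap L^2$. Finally,
$$
\int_{|x|>r}|x|^s|D_\l|\le C\int_{|y|>r/2}|y|^s|f_\l|+C\int_{|z|>r/2}|z|^sd\mu_\l,
$$
where $C$ depends only on $s$, and the last term tends to $0$ as $r\to\infty$, uniformly for large $\l$. Therefore
$$
\limsup_{\l\to\infty}\|(T_\kappa^\l-T_\kappa)f_\l\|\le C\kappa^{-s/2}\lim_{r\to\infty}\limsup_{\l\to\infty}\int_{|y|>r}|y|^s|f_\l|.
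$$
The right hand side is at most $C\kappa^{-s/2}$, and it vanishes if $f_\l$ does not depend on $\l$.
\end{proof}

\section{Conservation laws and the stationary problem}\label{sect:laws}

We now show that each self-similar solution of the limit problem gives rise to an exact conservation law for \eqref{problem}. We keep the previous notation, with $n\ge1$. For $f\in X$ and $g\in X'$ we set
\begin{align*}
\alpha(f)&=\|f-\Pi f\|,&\beta(f)&=\|\Pi f\|_{L^2(G^{-1})},\\
\alpha(g)&=\|g-\Pi^*g\|_*,&\beta(g)&=\|\Pi^*g\|_{L^2(G)}.
\end{align*}
In each space, $\alpha+\beta$ is an equivalent norm.

\begin{lema}\label{lem:alternative}
Let $b\in(\gamma_n,a)$ and $\theta\in(0,1)$. For every large $\kappa$ and all $\l\ge\l(\kappa)$, the following holds both for $\mathcal T=T_\kappa^\l$ on $X$ and for $\mathcal T=(T_\kappa^\l)^*$ on $X'$.

{\rm(a)} If $\alpha(v)\le\beta(v)$, then $\alpha(\mathcal Tv)\le\theta\beta(\mathcal Tv)$ and
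$$
\tfrac12\kappa^{-\gamma_n/2}\beta(v)\le\beta(\mathcal Tv)\le2\kappa^{-\gamma_1/2}\beta(v).
$$

{\rm(b)} If $\alpha(v)>\beta(v)$, then $\alpha(\mathcal Tv)\le\frac12\kappa^{-b/2}\alpha(v)$.
\end{lema}

\begin{proof}
By \eqref{spectral} and \eqref{step}, $\mathcal Tv=v_1+v_2$, where $\alpha(v_1)=0$,
$$
\kappa^{-\gamma_n/2}\beta(v)\le\beta(v_1)\le\kappa^{-\gamma_1/2}\beta(v),\qquad \alpha(v_2)+\beta(v_2)\le C\kappa^{-a/2}(\alpha(v)+\beta(v)).
$$
It is enough to take $\kappa$ so large that $4C\kappa^{-a/2}\le\theta\kappa^{-b/2}$.
\end{proof}

For a function $\psi(x,t)$ we write $\tilde\psi(t)=\psi(\sqrt t\,\cdot,t)$ and $\|\psi\|_t=\|\tilde\psi(t)\|_*$.

\begin{prop}\label{prop:laws}
The following statements hold uniformly for $\psi\in\Q_n^*\setminus\{0\}$, and likewise for $\Q_n$.

{\rm(i)} For large $t$, the map $\psi\mapsto\Pi^*\tilde\psi(t)$ is an isomorphism from $\Q_n^*$ onto $E$, and $\|\tilde\psi(t)-\Pi^*\tilde\psi(t)\|_*=o(\|\psi\|_t)$.

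{\rm(ii)} Given $b_0<\gamma_1$ and $b>\gamma_n$, there is $C$ such that, for $t\ge1$,
\begin{gather}
C^{-1}(t/\tau)^{b_0/2}\le\|\psi\|_t/\|\psi\|_\tau\le C(t/\tau)^{b/2},\qquad1\le\tau\le t,\label{potter}\\
|\psi(x,\tau)|+t|\partial_\tau\psi(x,\tau)|\le C\|\psi\|_t(1+|x|/\sqrt t)^b,\qquad0\le\tau\le2t.\label{pointwise}
\end{gather}

{\rm(iii)} If $n=1$, then $\psi$ is stationary, and some $\psi\ne0$ is nonnegative. The functions in $E_1$ are homogeneous of degree $\gamma_1$. As $t\to\infty$, for each $\delta>0$,
\begin{equation}\label{regular}
\|\psi\|_{\delta t}/\|\psi\|_t\to\delta^{\gamma_1/2},\qquad \|\psi\|_t\asymp\|\psi\|_{L^\infty(B_{\sqrt t})}.
\end{equation}
\end{prop}

\begin{proof}
The operator $L_\Omega^*$ is bounded on $X'$. For $b\in(\gamma_n,a)$, let $\mathcal V_b$ be the space of functions $\psi(\cdot,t)={\rm e}^{-tL_\Omega^*}\psi_0$, with $\psi_0\in X'$ vanishing in $\H$, such that $\|\psi\|_t=O(t^{b/2})$. Such a function is determined by its value at any one time, and
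\begin{equation}\label{backward}
\tilde\psi(t)=(T_\kappa^{\sqrt t})^*\tilde\psi(\kappa t).
\end{equation}
By Lemma~\ref{lem:F}, $\|\psi\|_\tau\le C_\kappa\|\psi\|_t$ if $1\le\tau\le t\le\kappa\tau$. Hence growth estimates need only be checked along geometric sequences. Clearly $\Q_n^*\subset\mathcal V_b$. We prove (i) and (ii) for $\mathcal V_b$, and deduce equality.

\emph{Shape. } Fix $\theta$ and $\kappa$ as in Lemma~\ref{lem:alternative}. Let $\psi\in\mathcal V_b$, $t\ge\l(\kappa)^2$ and $g_j=\tilde\psi(\kappa^jt)$. Suppose that $\alpha(g_0)>\beta(g_0)$. By \eqref{backward} and (a), $\alpha(g_j)>\beta(g_j)$ for all $j$. Then (b) gives $\alpha(g_0)\le2^{-j}\kappa^{-jb/2}\alpha(g_j)\to0$, a contradiction. So $\alpha\le\beta$ at all times $t\ge\l(\kappa)^2$, and (a) improves this to $\alpha\le\theta\beta$. Since $\theta$ is arbitrary, we obtain the estimate in (i), and injectivity. The bounds for $\beta$ in (a), with $\kappa$ large, give \eqref{potter} for large $\tau$. It extends to $\tau\ge1$ because the group generated by $L_\Omega^*$ is bounded on bounded time intervals.

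\emph{Existence. } Take $\kappa$ so large that also $2\kappa^{\gamma_n/2}\le\kappa^{b/2}$, and let $\l_j=\kappa^{j/2}\l(\kappa)$. Given $m\ge1$ and $e\in E$, define $g_m=e$ and $g_j=(T_\kappa^{\l_j})^*g_{j+1}$ for $0\le j<m$. By (a),
$$
\alpha(g_j)\le\beta(g_j)\le\kappa^{jb/2}\beta(g_0).
$$
In particular, $e\mapsto\Pi^*g_0$ is injective, hence onto $E$. Prescribe $\Pi^*g_0=e_0$, and let $m\to\infty$ along a subsequence for which each $g_j$ converges weakly-$*$. The recurrence, the bounds and the condition $\Pi^*g_0=e_0$ pass to the limit. We get $\psi\in\mathcal V_b$ with $\Pi^*\tilde\psi(\l_0^2)=e_0$. Thus $\dim\mathcal V_b=\dim E$, and the nested spaces $\mathcal V_b$ all coincide. If instead we take $e\ge0$, normalized so that $\beta(g_0)=1$, the limit is nontrivial and nonnegative.

\emph{Dependence on time. } If $\psi\in\mathcal V_b$, then $\partial_t\psi(\cdot,t)=-L_\Omega^*P_t^*\psi(\cdot,2t)$ solves the same equation. By Lemma~\ref{lem:F}(iii), $\|\partial_t\psi\|_t\le Ct^{-1/2}\|\psi\|_{2t}$. Hence $\partial_t^j\psi\in\mathcal V_b$ and $\|\partial_t^j\psi\|_t=O(t^{(b-j)/2})$. The lower bound in \eqref{potter} forces $\partial_t^j\psi=0$ once $b-j<\gamma_1$. So $\psi$ is a polynomial in $t$, of degree at most some fixed $D$. If $n=1$ we may take $b<\gamma_1+1$, and $\psi$ is stationary.

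\emph{Pointwise bounds. } Let $W_t$, $Z_t$ be those of the reflected kernel, with $t$ large. Iterating the inequality $|\psi(\cdot,jt)|\le(W_t+Z_t)*|\psi(\cdot,(j+1)t)|$, we get
$$
|\psi(\cdot,t)|\le\sum_{j=0}^{m-1}Z_t^{*j}*W_t*|\psi(\cdot,(j+2)t)|+Z_t^{*m}*|\psi(\cdot,(m+1)t)|.
$$
By \eqref{potter}, $\|\psi(\cdot,jt)\|_{*,t}\le Cj^{N/4+b/2}\|\psi\|_t$. Lemma~\ref{lem:F}(iii) then shows that the last term tends to $0$ in $X'$, and that $[\psi(\cdot,t)]_t\le C\|\psi\|_t$ for $t\ge t_0$, say. Given $x$ and $t\ge1$, let $t_*=\max\{t,t_0,|x|^2\}$. We have
$$
|\psi(x,jt_*)|\le C\|\psi\|_t(t_*/t)^{b/2},\qquad j=1,\dots,D+1.
$$
Polynomial interpolation gives \eqref{pointwise}. Since $b$ is arbitrary, $\mathcal V_b=\Q_n^*$.

\emph{The case $n=1$. } Given $e\in E_1$ and $\kappa>1$, choose $\psi$, depending on $t$, with $\Pi^*\tilde\psi(\kappa t)=e$. By (i), $\tilde\psi(\kappa t)\to e$ in $X'$. Stationarity gives $\tilde\psi(t)\to e(\cdot/\sqrt\kappa)$. On the other hand, \eqref{backward} and Proposition~\ref{prop:step} give $\tilde\psi(t)\to\kappa^{-\gamma_1/2}e$ weakly-$*$. So $e$ is homogeneous, and the first claim in \eqref{regular} follows from (i). The second follows from (i) and \eqref{pointwise}, since $\|\cdot\|_{L^2(B_1)}$ is a norm on $E_1$ and is dominated by $C\|\cdot\|_*$ on $X'$.
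\end{proof}

\section{Far field limit}\label{sect:far}

In this section we prove Theorem~\ref{thm:main}. The dimensions are given by Proposition~\ref{prop:laws}. The scaled solution $U(t)=t^{N/2}u(\sqrt t\,\cdot,t)\in X$ satisfies
\begin{equation}\label{forward}
U(\kappa t)=T_\kappa^{\sqrt t}U(t),\qquad \langle U(t),\tilde\psi(t)\rangle=\int u_0\psi(\cdot,0),\quad\psi\in\Q_n^*.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Vanishing integrals. } Suppose that $\int u_0\psi(\cdot,0)=0$ for all $\psi\in\Q_n^*$. Given $e\in E$, choose $\psi$ with $\Pi^*\tilde\psi(t)=e$. By \eqref{forward} and Proposition~\ref{prop:laws}(i), $\langle U(t),e\rangle=o(\|U(t)\|)$. That is,
\begin{equation}\label{orthogonal}
\|(\Pi_1+\dots+\Pi_n)U(t)\|=o(\|U(t)\|).
\end{equation}
In case (i) we take for $n$ the number of exponents below $s$, so that $a=s$. Then \eqref{step} gives $\|U(\kappa t)\|\le C\kappa^{-s/2}\|U(t)\|$ for large $t$, with $C$ independent of $\kappa$. The claim follows by iteration, with $\kappa$ large.

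\emph{The decay rate. } Let now $n$ be as in (ii), and $b\in(\gamma_n,a)$. By \eqref{forward}, $\|U(t)\|\ge ct^{-b/2}$ for $t\ge1$. Fix $\theta$, $\kappa$ as in Lemma~\ref{lem:alternative}, and let $\l(\kappa)^2\le t\le\kappa\l(\kappa)^2$. If $\alpha(U)>\beta(U)$ at all the times $t,\kappa t,\dots,\kappa^jt$, then (b) gives $\|U(\kappa^jt)\|\le C2^{-j}\kappa^{-jb/2}$. This bounds $j$, uniformly in $t$. By (a), $\alpha(U)\le\theta\beta(U)$ at all large times. Since $\theta$ is arbitrary, and \eqref{orthogonal} holds with $n-1$ in place of $n$,
\begin{equation}\label{one.mode}
\|U(t)-\Pi_nU(t)\|=o(\|U(t)\|).
\end{equation}
As $E_n$ has finite dimension, $M(t)\asymp\|U(t)\|$. The strong convergence in Proposition~\ref{prop:step} gives $\|U(\kappa t)-\kappa^{-\gamma_n/2}U(t)\|=o(M(t))$ for every $\kappa>1$. This proves the statement on $M$.

\emph{The approximant. } On $\Q_n\times\Q_n^*$ consider the form
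$$
\B_t(\phi,\psi)=\int\Gamma(x,t)\phi(x,t)\psi(x,t)\,dx=\int G\,\Pi^*\tilde\phi(t)\,\Pi^*\tilde\psi(t)+o(\|\phi\|_t\|\psi\|_t).
$$
By Proposition~\ref{prop:laws}(i), for large $t$,
\begin{equation}\label{nondegenerate}
\sup_{\|\psi\|_t=1}\B_t(\phi,\psi)\ge c\|\phi\|_t.
\end{equation}
Hence there is a unique $\phi^t\in\Q_n$ such that $\Phi_t=\phi^t(\cdot,t)$ satisfies \eqref{selection}.

Let $\phi\in\Q_n$ be given by $G\,\Pi^*\tilde\phi(t)=\Pi U(t)$. Multiplication by $G$ is bounded from $X'$ to $X$, so \eqref{one.mode} yields $\|U(t)-G\tilde\phi(t)\|=o(M(t))$. By \eqref{forward}, $\B_t(\phi^t-\phi,\psi)=o(M(t))\|\psi\|_t$, and \eqref{nondegenerate} gives $\|\phi^t-\phi\|_t=o(M(t))$. This proves the $L^1$ estimate in \eqref{main.result}, and also that $\|\phi^t\|_t\asymp M(t)$.

\emph{Uniform convergence. } Put $m(t)=t^{-N/2}M(t)$. Since $u(\cdot,t)=P_{t/2}u(\cdot,t/2)$, Lemma~\ref{lem:F}(ii) gives $\|u(\cdot,t)\|_{L^\infty}\le Cm(t)$. By \eqref{pointwise}, the same bound holds for $\Gamma(\cdot,t)\Phi_t$.

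Fix $\delta\in(0,1/2)$ and let $t'=(1-\delta)t$. In what follows, $C$ does not depend on $\delta$. By \eqref{pointwise}, $|\B_{t'}(\phi,\psi)-\B_t(\phi,\psi)|\le C\delta\|\phi\|_t\|\psi\|_t$. Since $\B_{t'}(\phi^{t'},\cdot)=\B_t(\phi^t,\cdot)$, it follows from \eqref{nondegenerate} that
\begin{equation}\label{slow}
\|\phi^{t'}-\phi^t\|_t\le C\delta M(t).
\end{equation}
Let $\varphi=\phi^t(\cdot,(1+\delta)t)$, so that $P_{\delta t}\varphi=\Phi_t$. We decompose
\begin{align*}
u(\cdot,t)-\Gamma(\cdot,t)\Phi_t
={}&\underbrace{P_{\delta t}\big(u(\cdot,t')-\Gamma(\cdot,t')\Phi_{t'}\big)}_{\mathcal A_1}
+\underbrace{P_{\delta t}\big(\Gamma(\cdot,t')\Phi_{t'}-\Gamma(\cdot,t)\varphi\big)}_{\mathcal A_2}\\
&+\underbrace{P_{\delta t}\big(\Gamma(\cdot,t)\varphi\big)-\Gamma(\cdot,t)P_{\delta t}\varphi}_{\mathcal A_3}.
\end{align*}
Lemma~\ref{lem:F}(ii) and the $L^1$ estimate give $\|\mathcal A_1\|_{L^\infty}=o(m(t))$. From \eqref{slow} and \eqref{pointwise} we get $\|\mathcal A_2\|_{L^\infty}\le C\delta m(t)$. For the last term we use the elementary bound
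$$
|G(y-z)-G(y)|(1+|y-z|)^s\le C(|z|+|z|^s).
$$
For large $t$ it gives
$$
|\mathcal A_3(x)|\le\int|\Gamma(x-z,t)-\Gamma(x,t)|\,|\varphi(x-z)|\,dF_{\delta t}(z)\le C\delta^{1/2}m(t).
$$
We conclude by letting $t\to\infty$ and then $\delta\to0$.
\end{proof}

\section{Near field limit and global approximant}\label{sect:near}

Now $n=1$ and $\gamma=\gamma_1<s$. To match the far field with the inner scales, we show that any error made at distance $\sqrt t$ is damped on its way inwards at least as much as some stationary solution. Let
$$
\omega(\tau,t)=\max_{\phi\in\Q_1\setminus\{0\}}\|\phi\|_\tau/\|\phi\|_t.
$$
By \eqref{regular}, $\omega(r^2,t)\asymp\varpi(r,t)$ for large $r\le\sqrt t$. By \eqref{potter}, for $b_0<\gamma<b$ and $1\le\tau\le t'\le t$,
\begin{equation}\label{omega}
c(\tau/t)^{b/2}\le\omega(\tau,t)\le C(\tau/t)^{b_0/2},\qquad\omega(\tau,t')\le C(t/t')^{b/2}\omega(\tau,t).
\end{equation}

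\begin{lema}\label{lem:inward}
There are $t_0$ and $C$ such that $[P_tg]_\tau\le C\omega(\tau,t)[g]_t$ for all $t\ge\tau\ge t_0$ and all $g$ with $[g]_t<\infty$.
\end{lema}

\begin{proof}
We first prove that
\begin{equation}\label{inward.weak}
\|P_{t-\tau}g\|_{*,\tau}\le C\omega(\tau,t)\|g\|_{*,t}.
\end{equation}
Fix $\gamma<b<b'<a$. Let $t_j=\kappa^j\tau$, take $i$ with $t_i\le t<t_{i+1}$, and put $g_i=P_{t-t_i}g$. Given $g_j$, choose $\phi_j\in\Q_1$ such that $\Pi^*[(g_j-\phi_j)(\sqrt{t_j}\,\cdot)]=0$, and define $g_{j-1}=P_{t_j-t_{j-1}}(g_j-\phi_j)$. By Proposition~\ref{prop:laws}(i), $\|\phi_j\|_{t_j}\le C\|g_j\|_{*,t_j}$. We fix $\kappa$, and then $t_0$, so large that \eqref{step} for the reflected kernel gives
$$
\|g_{j-1}\|_{*,t_{j-1}}\le\kappa^{-b'/2}\|g_j\|_{*,t_j}.
$$
The $\phi_j$ are stationary, so $P_{t-\tau}g=g_0+\sum_{j=1}^i\phi_j$. Therefore
$$
\|P_{t-\tau}g\|_{*,\tau}\le C\sum_{j=0}^i\omega(\tau,t_j)\kappa^{-(i-j)b'/2}\|g\|_{*,t},
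$$
and \eqref{inward.weak} follows from \eqref{omega}.

By Lemma~\ref{lem:F}(iii), $[P_\tau v]_\tau\le C\|v\|_{*,\tau}+\frac12[v]_\tau$ for large $\tau$. Applying this $l=\lfloor t/(2\tau)\rfloor$ times, we get
$$
[P_tg]_\tau\le C\sum_{j=1}^l2^{-j}\|P_{t-j\tau}g\|_{*,\tau}+2^{-l}[P_{t-l\tau}g]_\tau.
$$
By \eqref{inward.weak} and \eqref{omega}, each norm in the sum is at most $C\omega(\tau,t)[g]_t$. The last term is at most $C2^{-l}[g]_t$, and $2^{-l}\le C\omega(\tau,t)$ by \eqref{omega}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:near}]
The first assertion is in Proposition~\ref{prop:laws}(iii). Fix $b\in(\gamma,s)$ and $q=\min\{1,(s-b)/2\}$. Let $\delta$, $t'$ and $m(t)$ be as in the previous section. Since $\Phi_t$ is stationary,
$$
u(\cdot,t)-\Gamma(0,t)\Phi_t=P_{\delta t}g,\qquad g=u(\cdot,t')-\Gamma(0,t)\Phi_t.
$$
By \eqref{main.result},
$$
|g(x)|\le o(m(t))+Ct^{-N/2}|\Phi_{t'}(x)-\Phi_t(x)|+|\Gamma(x,t')-\Gamma(0,t)|\,|\Phi_t(x)|.
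$$
Put $\Lambda(x)=1+|x|/\sqrt{\delta t}$. Then
$$
|\Gamma(x,t')-\Gamma(0,t)|\le Ct^{-N/2}\min\{1,\delta\Lambda^2\}\le Ct^{-N/2}\delta^q\Lambda^{2q}.
$$
By \eqref{pointwise} at time $\delta t$ and \eqref{regular}, every $\phi\in\Q_1$ satisfies $|\phi|\le C\delta^{\gamma/2}\|\phi\|_t\Lambda^b$ for large $t$. Using also \eqref{slow} and $b+2q\le s$, we obtain
$$
[g]_{\delta t}\le\big(C\delta^{\gamma/2+q}+o(1)\big)m(t).
$$
On the other hand, \eqref{regular} gives $\omega(\tau,\delta t)\le2\delta^{-\gamma/2}\omega(\tau,t)$ for large $t$. Hence, by Lemma~\ref{lem:inward}, uniformly for $t_0\le r^2\le\delta t$,
$$
\|u(\cdot,t)-\Gamma(0,t)\Phi_t\|_{L^\infty(B_r)}\le\big(C\delta^q+o(1)\big)m(t)\omega(r^2,t).
$$
Replacing $\Gamma(0,t)$ by $\Gamma(\cdot,t)$ adds at most $C\delta m(t)\omega(r^2,t)$. For $\delta t\le r^2\le t$, $\omega(r^2,t)$ is bounded below by a positive constant depending on $\delta$, and we use \eqref{main.result} directly. Letting $t\to\infty$ and then $\delta\to0$ proves \eqref{near.result}.

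If $k_1=1$, \eqref{selection} gives the coefficient in \eqref{one.end}. Moreover, $\|\Gamma(\cdot,t)\Phi_t\|_{L^\infty(B_r)}$ is comparable to $m(t)\varpi(r,t)$ for $r_0\le r\le\sqrt t$, and to $m(t)$ for $r\ge\sqrt t$. This gives the last assertion.
\end{proof}

\section{Holes with a scaling limit}\label{sect:holes}

We check here that \eqref{HH} holds for the holes mentioned in the Introduction.

\begin{prop}\label{prop:holes}
Assume \eqref{HJ}. Then \eqref{HH} holds in each of the following cases.

{\rm(a)} $\theta\Omega\subset\Omega$ for all $\theta\in(0,1)$.

{\rm(b)} $\H$ satisfies \eqref{near.cone}. In this case $A$ is the Dirichlet Laplacian in $\R^N\setminus K$.

{\rm(c)} $N\ge2$, $J$ has compact support, and $|x|^2(J*\X_\H)(x)\to c_0<\infty$ as $|x|\to\infty$. In this case $A=-\Delta+c_0|y|^{-2}$.
\end{prop}

\begin{proof}
Let $R$ be any subsequential limit, as in the proof of Proposition~\ref{prop:R}. Let $v_\l=R_\l f$ and $v=Rf$. It is enough to identify $v$. For $\varphi\in C_{\rm c}^\infty$ we have $-\langle L_\l v_\l,\varphi\rangle\to\int\nabla v\cdot\nabla\varphi$, and this extends to $\varphi\in H^1$ by \eqref{sector}. Hence
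\begin{equation}\label{weak}
\int(v\varphi+\nabla v\cdot\nabla\varphi)=\int f\varphi
\end{equation}
for every $\varphi\in H^1$ that vanishes a.e.\ in $\H/\l$ for all large $\l$.

(a) The sets $\Omega/\l$ decrease to a set $\Omega_\infty$. Let $V$ be the space of $H^1$ functions that vanish a.e.\ outside $\Omega_\infty$. Then $v\in V$ and \eqref{weak} holds for all $\varphi\in V$. This determines $v$.

(b) Now \eqref{weak} holds for $\varphi\in C_{\rm c}^\infty(\R^N\setminus K)$, and it remains to prove that $v\in V:=H_0^1(\R^N\setminus K)$. Cover $\{\dist(\cdot,K)<4/\l\}$ by balls $B$ of radius $(r_1+5)/\l$, centered on $K$, with bounded overlap. Since $v_\l$ vanishes on a fixed fraction of each ball, $\int_Bv_\l^2\le C\l^N\int_B\int_B|v_\l(y)-v_\l(y')|^2$. Adding up,
$$
\int_{\{\dist(\cdot,K)<4/\l\}}v_\l^2\le C\sup_{|z|\le C/\l}\|v_\l(\cdot+z)-v_\l\|_{L^2}^2\le C\l^{-2}\En(v_\l).
$$
Mollify $v_\l$ at radius $1/\l$, and multiply the result by $\min\{1,(\l\dist(\cdot,K)-1)_+\}$. The functions obtained belong to $V$, are bounded in $H^1$, and differ from $v_\l$ by $O(1/\l)$ in $L^2$. Therefore $v\in V$.

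(c) The hypothesis implies that $|\H\cap B_r|=o(r^N)$. Let $\zeta\in C_{\rm c}^\infty(\R^N\setminus\{0\})$ and $\zeta_\l=\zeta\X_{\Omega/\l}$. Then $\zeta_\l\to\zeta$ and $\X_{\Omega/\l}L_\l\zeta_\l\to\Delta\zeta-c_0|y|^{-2}\zeta$ in $L^2$. Hence $R(\zeta-\Delta\zeta+c_0|y|^{-2}\zeta)=\zeta$. Since $R$ is symmetric, $v\in H^1$ solves $v-\Delta v+c_0|y|^{-2}v=f$ away from the origin. For bounded $f$, the difference $z$ of two such limits is bounded, and $\int\chi^2z^2\le\int z^2|\nabla\chi|^2$ for all $\chi\in C_{\rm c}^\infty(\R^N\setminus\{0\})$. As a point has zero capacity, $z=0$.
\end{proof}

\noindent\emph{Remark. } If $J$ is continuous and compactly supported, (c) is realized by placing a hole of volume fraction $c_0/|x|^2$ in each distant cell of a grid that becomes finer and finer at infinity. Then $\gamma_1(\gamma_1+N-2)=c_0$. So every positive exponent occurs, even for holes of zero density.

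\section{Holes close to a thick cone}\label{sect:thick}

We finally prove Theorem~\ref{thm:power}, whose hypotheses we assume. The main task is to construct the stationary solutions. The spaces $\Q_1$ and $\Q_1^*$ do not depend on $s$, so in this construction we may suppose that $s>2$.

Let $\varrho(x)=\dist(x,K)$, and let $Y_t$ be the compound Poisson process with generator $L$. We use the everywhere defined version
$$
P_tg(x)=\E_x\big[g(Y_t);\ Y_\tau\notin\H\text{ for all }\tau\le t\big].
$$
Since $Y$ is a martingale, comparison with a nearest point of $K$ gives
\begin{equation}\label{distance}
\E_x\varrho(Y_t)^2\le\varrho(x)^2+2Nt.
\end{equation}

\begin{lema}\label{lem:boundary}
There are $C$ and $\eta\in(0,1)$ such that $P_t1(x)\le C\big((1+\varrho(x))/\sqrt t\big)^\eta$.
\end{lema}

\begin{proof}
\emph{One scale. } We claim that there are $c\in(0,1)$ and $t_1$ such that
\begin{equation}\label{killing}
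P_t1(x)\le1-c\quad\text{if }t\ge t_1\text{ and }\varrho(x)^2\le8Nt.
\end{equation}
Otherwise, the survival probability tends to $1$ along a sequence of such pairs with $t=\l^2\to\infty$. Move the starting point to the origin and rescale by $\l$. The cone then has a point at a bounded distance from the origin. Frostman's lemma \cite[Theorem~8.8]{M} says that a compact set whose $d$-dimensional content is bounded below carries a probability measure $\mu$ with $\mu(B_r(y))\le Cr^d$ for all balls. We apply it to a bounded piece of the cone.

Spread the mass at each point uniformly over the part of the rescaled hole within distance $r_1/\l$. By \eqref{near.cone} we get a probability density $\nu\le C\l^{N-d}$, supported in the hole and in a fixed ball, with $\int_{B_r(y)}\nu\le Cr^d$ for $r\ge1/\l$. It follows that $\int_{|\xi|<r}|\hat\nu|^2\le C\min\{r,\l\}^{N-d}$ for $r\ge1$. Summing over dyadic shells,
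\begin{equation}\label{frostman}
\int_{|\xi|>r}\frac{|\hat\nu|^2}{\min\{|\xi|^2,\l^2\}}\le Cr^{N-2-d},\qquad1\le r\le\l.
\end{equation}

By Lemma~\ref{lem:F}(ii), after discarding a mass $o(1)$, the law of the surviving process at rescaled time $1/2$ has a uniformly bounded density. Let $w$ be its evolution, with killing, up to time $1$. Then $w$ vanishes in the hole, and $\En(w)\le C$ by \eqref{energy}. Moreover, $w$ is dominated by the law of the free process, and its mass tends to $1$. So $\hat w\to\hat G$ locally uniformly. Splitting the frequencies at $|\xi|=r$ and using \eqref{frostman}, we get
$$
\int G\nu=\int(G-w)\nu\le o(1)+Cr^{(N-2-d)/2}.
$$
The left hand side is bounded below by a positive constant, which is a contradiction for large $r$.

\emph{Iteration. } Let $\tau_j=4^j\max\{t_1,\varrho(x)^2\}$ and $V_j=\varrho(Y_{\tau_j})^2/\tau_j$. Let $I_j$ be the indicator of survival up to time $\tau_j$, and $\Lambda=4N/c$. By \eqref{distance}, $\E V_0\le1+2N$, and the conditional expectation of $V_{j+1}$ at time $\tau_j$ is at most $V_j/4+2N$. Using \eqref{killing}, the conditional expectation of $(\Lambda+V_{j+1})I_{j+1}$ is at most
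$$
\big((1-c/2)\Lambda+V_j/4\big)I_j\quad\text{if }V_j\le8N,\qquad(\Lambda+V_j/2)I_j\quad\text{if }V_j>8N.
$$
Both are bounded by $\theta(\Lambda+V_j)I_j$ for a fixed $\theta<1$. Hence $P_{\tau_j}1(x)\le C\theta^j$.
\end{proof}

Let $h\in E_1$. It is homogeneous of degree $\gamma$, and therefore $S_th=h$. By Proposition~\ref{prop:holes}(b), $h$ is harmonic in $\R^N\setminus K$, and we may take $h=0$ in $K$. Lemma~\ref{lem:boundary} gives in the limit $S_11\le C\varrho^\eta$. By \eqref{growth.e} and the Cauchy--Schwarz inequality applied to $h=S_1h$,
\begin{equation}\label{holder}
|h(y)|\le C\min\{1,\varrho(y)\}^{\eta/2}(1+|y|)^\gamma.
\end{equation}

\begin{lema}\label{lem:almost}
There is $\delta\in(0,1)$ such that $[P_th-h]_t\le Ct^{\gamma/2-\delta}$ for all large $t$.
\end{lema}

\begin{proof}
By homogeneity, we have to prove that $[P_1^\l h-h]\le C\l^{-2\delta}$. Let $Y$ now denote the rescaled process, and $w(y,t)=P_t^\l h(y)$. Put $q=\min\{1,s-2\}$, $\ep=\l^{-\min\{q,\vartheta\}/4}$, and
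$$
D=\{y:\ |y|<1/\ep,\ \varrho(y)>\ep\}.
$$
The assumption on $\dist(x,K)$ implies that $D\subset\Omega/\l$ for large $\l$.

For $t\le1$ we have $|w(y,t)|\le C(1+|y|)^\gamma$. Let $\varrho(y)\le\ep$. The expectation of $\min\{1,\varrho(Y_t)\}^{\eta/2}$ on the survival event is at most $C\ep^{\eta/4}$. This follows from Lemma~\ref{lem:boundary} if $t\ge\ep$, and from \eqref{distance} if $t\le\ep$. By \eqref{holder} and H\"older's inequality,
\begin{equation}\label{layer}
|w(y,t)|\le C\ep^{\eta'}(1+|y|)^\gamma\quad\text{if }\varrho(y)\le\ep,\ t\le1,\qquad\eta'=\frac\eta4\Big(1-\frac\gamma s\Big).
\end{equation}

Let $h_\ep$ be the convolution of $h$ with a radial mollifier of radius $\ep$. It coincides with $h$ where $\varrho>\ep$. Where $\varrho\le\ep$, both $h$ and $h_\ep$ satisfy the bound in \eqref{layer}. The derivatives of $h_\ep$ up to third order are bounded by $C\ep^{-3}(1+|y|)^\gamma$. So the remainder in its second order Taylor formula, with increment $z$, is at most $C\ep^{-3}(1+|y|)^\gamma(|z|^{2+q}+|z|^s)$. Since $\Delta h_\ep=0$ in $D$,
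$$
|L_\l h_\ep(y)|\le C\ep^{-3}\l^{-q}(1+|y|)^\gamma\le C\ep(1+|y|)^\gamma,\qquad y\in D.
$$

Let $\sigma$ be the minimum of $1$ and the exit time from $D$. The strong Markov property and Dynkin's formula give
$$
|w(y,1)-h_\ep(y)|\le\E_y|w(Y_\sigma,1-\sigma)-h_\ep(Y_\sigma)|+C\ep(1+|y|)^\gamma.
$$
The integrand vanishes if $Y_\sigma\in D$, since then $\sigma=1$. Otherwise it is at most $C(\ep^{\eta'}+\ep^{s-\gamma})(1+|Y_\sigma|)^s$. As $(1+|Y_t|)^s$ is a submartingale, $\E_y(1+|Y_\sigma|)^s\le C(1+|y|)^s$. Hence $[P_1^\l h-h]\le C(\ep^{\eta'}+\ep^{s-\gamma})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:power}]
We combine Lemmas~\ref{lem:inward} and~\ref{lem:almost} with \eqref{omega}, for $b_0=\gamma-\delta$. For $t\ge\tau$ and $\tau$ large we get
$$
[P_{2t}h-P_th]_\tau=[P_t(P_th-h)]_\tau\le C\tau^{(\gamma-\delta)/2}t^{-\delta/2}.
$$
Hence $P_{2^j}h$ converges in the norm $[\cdot]$ to a function $\phi$ that vanishes in $\H$, and $[\phi-h]_\tau\le C\tau^{\gamma/2-\delta}$ for large dyadic $\tau$. Taking $\tau$ comparable to $(1+|x|)^2$ gives $|\phi-h|\le C(1+|x|)^{\gamma-2\delta}$. By Lemmas~\ref{lem:F}(iii) and~\ref{lem:inward},
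$$
[L_\Omega P_{2t}h]_\tau\le C\omega(\tau,t)\,t^{(\gamma-1)/2}\to0\quad\text{as }t\to\infty.
$$
So $\phi$ is stationary, and $\phi\in\Q_1$.

We do this for each $h_i$, and for both kernels. The resulting functions satisfy $\B_t(\phi_i,\phi_j^*)=t^\gamma(\delta_{ij}+o(1))$. Thus they are bases of $\Q_1$ and $\Q_1^*$. If some $\int u_0\phi_i^*$ is not zero, \eqref{selection} gives
$$
\Phi_t=t^{-\gamma}\sum_i\Big(\int u_0\phi_i^*+o(1)\Big)\phi_i.
$$
Moreover, $M(t)\asymp t^{-\gamma/2}$, and $\varpi(r,t)\asymp(r/\sqrt t)^\gamma$ for large $r\le\sqrt t$. The result then follows from \eqref{main.result} and \eqref{near.result}. If all the integrals vanish, we write $u_0$ as the difference of two initial data for which they do not all vanish, and use linearity.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGL} R. Alicandro, M. S. Gelli, C. Leone, \emph{Variational analysis of nonlocal Dirichlet problems in periodically perforated domains}, arXiv:2406.16040.

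\bibitem{A} W. Arendt, \emph{Approximation of degenerate semigroups}, Taiwanese J. Math. 5 (2001).

\bibitem{BS} R. Ba\~nuelos, R. G. Smits, \emph{Brownian motion in cones}, Probab. Theory Related Fields 108 (1997).

\bibitem{BKL} J. Bricmont, A. Kupiainen, G. Lin, \emph{Renormalization group and asymptotics of solutions of nonlinear parabolic equations}, Comm. Pure Appl. Math. 47 (1994).

\bibitem{CGQ} J. A. Ca\~nizo, A. G\'arriz, F. Quir\'os, \emph{Large-time estimates for the Dirichlet heat equation in exterior domains}, arXiv:2503.01492.

\bibitem{CCR} E. Chasseigne, M. Chaves, J. D. Rossi, \emph{Asymptotic behavior for nonlocal diffusion equations}, J. Math. Pures Appl. 86 (2006).

\bibitem{CEQW3} C. Cort\'azar, M. Elgueta, F. Quir\'os, N. Wolanski, \emph{Asymptotic behavior for a nonlocal diffusion equation in domains with holes}, Arch. Ration. Mech. Anal. 205 (2012).

\bibitem{CEQWh} C. Cort\'azar, M. Elgueta, F. Quir\'os, N. Wolanski, \emph{Asymptotic behavior for a nonlocal diffusion equation on the half line}, arXiv:1308.4897.

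\bibitem{CEQW1} C. Cort\'azar, M. Elgueta, F. Quir\'os, N. Wolanski, \emph{Asymptotic behavior for a one-dimensional nonlocal diffusion equation in exterior domains}, arXiv:1412.0731.

\bibitem{CEQW2} C. Cort\'azar, M. Elgueta, F. Quir\'os, N. Wolanski, \emph{Asymptotic behavior for a nonlocal diffusion equation in exterior domains: the critical two-dimensional case}, arXiv:1504.07301.

\bibitem{DG} G. Dal Maso, A. Garroni, \emph{New results on the asymptotic behavior of Dirichlet problems in perforated domains}, Math. Models Methods Appl. Sci. 4 (1994).

\bibitem{DM} G. Dal Maso, U. Mosco, \emph{Wiener's criterion and $\Gamma$-convergence}, Appl. Math. Optim. 15 (1987).

\bibitem{DW1} D. Denisov, V. Wachtel, \emph{Random walks in cones}, Ann. Probab. 43 (2015).

\bibitem{DW2} D. Denisov, V. Wachtel, \emph{Alternative constructions of a harmonic function for a random walk in a cone}, arXiv:1805.01437.

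\bibitem{DW3} D. Denisov, V. Wachtel, \emph{Random walks in cones revisited}, arXiv:2112.10244.

\bibitem{DR} J. Dom\'inguez-de-Tena, A. Rodr\'iguez-Bernal, \emph{Asymptotic behaviour of the heat equation in an exterior domain with general boundary conditions I. The case of integrable data}, arXiv:2407.12406.

\bibitem{DZ} J. Duoandikoetxea, E. Zuazua, \emph{Moments, masses de Dirac et d\'ecomposition de fonctions}, C. R. Acad. Sci. Paris S\'er. I 315 (1992).

\bibitem{EK} M. Escobedo, O. Kavian, \emph{Variational problems related to self-similar solutions of the heat equation}, Nonlinear Anal. 11 (1987).

\bibitem{GW} Th. Gallay, C. E. Wayne, \emph{Invariant manifolds and the long-time asymptotics of the Navier--Stokes and vorticity equations on $\R^2$}, Arch. Ration. Mech. Anal. 163 (2002).

\bibitem{GS} P. Gyrya, L. Saloff-Coste, \emph{Neumann and Dirichlet heat kernels in inner uniform domains}, Ast\'erisque 336 (2011).

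\bibitem{IR} L. I. Ignat, J. D. Rossi, \emph{Refined asymptotic expansions for nonlocal diffusion equations}, J. Evol. Equ. 8 (2008).

\bibitem{K} T. Kato, \emph{Perturbation theory for linear operators}, 2nd ed., Springer, 1976.

\bibitem{LZ} F. Lin, Q. S. Zhang, \emph{On ancient solutions of the heat equation}, Comm. Pure Appl. Math. 72 (2019).

\bibitem{M} P. Mattila, \emph{Geometry of sets and measures in Euclidean spaces}, Cambridge University Press, 1995.

\bibitem{PPS} T. D. C. Pham, M. Peign\'e, D. T. Son, \emph{A local limit theorem for nonlattice multidimensional random walks in cones}, arXiv:2603.26228.

\bibitem{S} L. Simon, \emph{Isolated singularities of extrema of geometric variational problems}, in Lecture Notes in Math. 1161, Springer, 1985.

\bibitem{U} K. Uchiyama, \emph{One dimensional random walk killed on a finite set}, arXiv:1603.02117.

\end{thebibliography}

\end{document}
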